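\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\moment}{\mathbf{m}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\alphabet}{\mathscr{A}}
\DeclareMathOperator{\esp}{\mathbb{E}}

\title[Iterated Mandelbrot cascades]{A short proof of the central
limit theorems for iterated Mandelbrot cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The total mass of a Mandelbrot cascade can serve as the weight of a new
cascade. Barral, Peyri\`ere and Wen obtained a central limit theorem,
and a functional one, for the iterates of this operation.

We derive both theorems from a single series, which expands the cascade
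over the vertices of the tree. The argument also shows that their
hypothesis on a moment of order larger than~2 is unnecessary.
\end{abstract}

\maketitle

\section{A dynamical system and a series}\label{dynam}

Fix an integer $b\ge3$, and let $\alphabet^+$ be the set of non-empty
finite words on $\alphabet=\{0,\dots,b-1\}$. A word $w=a_1\cdots a_j$
has length $|w|=j$ and prefixes $w|_k=a_1\cdots a_k$. It labels the
closed interval $I_w$ of length $b^{-j}$ whose left end is
$\sum_k a_kb^{-k}$. We write $|w\wedge w'|$ for the number of non-empty
prefixes shared by $w$ and~$w'$. We list $\alphabet^+$ by increasing
length, and words of equal length from left to right. Sums over
$\alphabet^+$ are taken in this order.

The space $C[0,1]$ carries the uniform norm $\|\cdot\|_\infty$, and
$\Delta(f,I)$ is the increment of a function $f$ over an interval~$I$.
Let $\ell_w(t)$ be the length of $I_w\cap[0,t]$.
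\medskip

For a probability measure $\mu$ on $\mathbb{R}_+$, put
$\moment_p(\mu)=\int x^p\,\mu(\dif x)$. Assume $\moment_1(\mu)=1$ and
$\moment_2(\mu)<b$. Take independent weights
$(W(w))_{w\in\alphabet^+}$ of law~$\mu$, and set
$$
Q(w)=\prod_{1\le k<|w|}W(w|_k),\qquad \phi_0=\Id,\qquad
\phi_j=\sum_{|w|=j}Q(w)W(w)\,\ell_w .
$$
Almost surely, $\phi_j$ has a uniform limit $\phi$, the Mandelbrot
cascade (see \cite{M,KP}; a proof is included in Section~\ref{func}).
Call $F(\mu)$ the law of $\phi$, and $\T\mu$ the law of the total mass
$Y=\phi(1)$. Splitting according to the first letter gives
\begin{equation}\label{fixed}
bY=\sum_{a\in\alphabet}W(a)Y(a),
\end{equation}
where the $2b$ variables on the right are independent and each $Y(a)$
is a copy of~$Y$.

Since $\ell_w=\sum_{a\in\alphabet}\ell_{wa}$, we have
$\phi_{j-1}=\sum_{|w|=j}Q(w)\ell_w$. Summing the differences
$\phi_j-\phi_{j-1}$, we get the series on which all the proofs rest:
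\begin{equation}\label{series}
\phi-\Id=\sum_{j\ge1}\ \sum_{|w|=j}Q(w)\bigl(W(w)-1\bigr)\,\ell_w .
\end{equation}
The factor $Q(w)$ involves only weights listed before~$w$, so the
coefficients $Q(w)(W(w)-1)$ are martingale differences. Moreover
$\esp Q(w)^p=\moment_p(\mu)^{|w|-1}$. Evaluating at $t=1$, where
$\ell_w(1)=b^{-|w|}$, we obtain a martingale bounded in $L^2$. Thus
$\esp Y=1$ and
\begin{equation}\label{var}
\operatorname{Var}Y
=\operatorname{Var}W\,\sum_{j\ge1}b^{-j}\,\moment_2(\mu)^{j-1}
=\frac{\operatorname{Var}W}{b-\moment_2(\mu)} .
\end{equation}
Hence $\T$ decreases the variance on the set
$$
\mathscr{P}_b=\{\mu\ :\ \moment_1(\mu)=1,\ 1<\moment_2(\mu)<b-1\},
$$
and maps this set to itself.

The system $(\mathscr{P}_b,\T)$ was introduced by Barral, Peyri\`ere
and Wen \cite{BPW}, together with the smaller domain
$$
\mathscr{D}_b=\bigl\{\mu\in\mathscr{P}_b\ :\ \moment_2(\mu)<w_2(b),\
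\moment_3(\mu)<w_3(b,\moment_2(\mu))\bigr\},
$$
where
\begin{align*}
w_2(b)&=\min\Bigl(b-1,\ b\,\frac{b^4-4b^2+12b-8}{b^4+8b^2-12b+4}\Bigr),\\
w_3(b,t)&=\frac{b^2}{2}+\frac12
\sqrt{\frac{b(b^4-4b^2+12b-8)-t(b^4+8b^2-12b+4)}{b-t}} .
\end{align*}

\begin{theorem}[Central limit theorem]\label{th1}
Let $\mu\in\mathscr{P}_b$. Let $W_n$ have law $\T^n\mu$ and standard
deviation $\sigma_n$, and put $Z_n=(W_n-1)/\sigma_n$.
\begin{enumerate}
\item The sequence $(b-1)^{n/2}\sigma_n$ has a finite positive limit.
In particular $\T^n\mu\to\delta_1$.
\item When $\mu\in\mathscr{D}_b$, one has $\sup_n\esp|Z_n|^3<\infty$.
\item For every $\mu\in\mathscr{P}_b$, the law of $Z_n$ tends to
$\mathcal{N}(0,1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Functional CLT]\label{th2}
Let $\mu\in\mathscr{P}_b$, and let $h_n$ have law $F(\T^{n-1}\mu)$. The
following limits hold in law in $C[0,1]$.
\begin{enumerate}
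\item $h_n\to\Id$.
\item $(h_n-\Id)/\sigma_n\to X$, where $X$ is the continuous centered
Gaussian process, unique in law, with $X(0)=0$ and
\begin{equation}\label{cov}
\esp\bigl(\Delta(X,I_w)\,\Delta(X,I_{w'})\bigr)
=b^{-2j}\bigl(\mathbf{1}_{\{w=w'\}}+(b-1)\,|w\wedge w'|\bigr)
\end{equation}
for all $j\ge1$ and $w,w'\in\alphabet^j$.
\end{enumerate}
\end{theorem}

These are Theorems 1 and 2 of \cite{BPW}, except that the two Gaussian
limits are obtained there under the further assumption that $(Z_n)$ is
bounded in $L^p$ for some $p>2$. In that paper, \eqref{fixed} is
substituted into itself $n$ times. This produces a sum of remainders
and an array indexed by $\alphabet^n\times\{0,1\}^n$, to which
Lindeberg's theorem is applied. The functional theorem then requires an
estimate of the modulus of continuity. The extension to random weighted
trees by Barral and Peyri\`ere \cite{BP} also goes through third
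moments and repeated substitution.

Unlike \eqref{fixed}, the series \eqref{series} expresses each iterate
in terms of the preceding one alone. The central limit theorem then
reduces to the one-step inequality \eqref{step} below, and the
functional theorem to passing to the limit term by term. No array,
Lindeberg condition or tightness criterion is needed.

Several ingredients are borrowed. The series is the usual decomposition
of a martingale into its differences. The recursions for the second and
third moments, and the additive cascade representing $X$, come from
\cite{BPW}. Proposition~\ref{third} follows a classical route to
Rosenthal-type inequalities. Proposition~\ref{clt} adapts to infinite
sums an argument of Wehr and Woo \cite[Lemmas 2 and 3]{WW} for
hierarchical sequences. We phrase it with a local form of the Fourier
distance of \cite{GTW}, a distance which Katriel \cite{Ka} used for
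another central limit theorem on infinite weighted sums. None of the
results of these papers is assumed.

\section{Proof of Theorem~\ref{th1}}\label{scalar}

From now on $\mu\in\mathscr{P}_b$. For $n\ge0$, build the cascade with
weights $W_n(w)$ of law $\T^n\mu$. Call its products $Q_n(w)$ and its
limit $h_{n+1}$. Since only laws matter, we may take
$W_{n+1}=h_{n+1}(1)$. Put
$$
Z_n(w)=\frac{W_n(w)-1}{\sigma_n},\qquad
r_n=\frac{\sigma_n}{\sigma_{n+1}},\qquad u_n=\esp W_n^2=1+\sigma_n^2 .
$$
Formulae \eqref{series} and \eqref{var} become
\begin{equation}\label{Z}
Z_{n+1}=r_n\sum_{w\in\alphabet^+}b^{-|w|}Q_n(w)Z_n(w),
\qquad r_n^2=b-1-\sigma_n^2 .
\end{equation}

The second equality reads $\sigma_{n+1}^{-2}=(b-1)\sigma_n^{-2}-1$,
whence
$$
\frac1{\sigma_n^{2}}=\frac1{b-2}
+(b-1)^n\Bigl(\frac1{\sigma_0^{2}}-\frac1{b-2}\Bigr).
$$
As $0<\sigma_0^2<b-2$, this proves assertion~(1). In particular
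$\sum_n\sigma_n<\infty$, $u_n$ decreases to~1, and $r_n$ increases to
$\sqrt{b-1}$.
\medskip

The next two propositions prove assertion~(2), and are used nowhere
else. Write $v_n=\esp W_n^3$ and $z_n=\|Z_n\|_3$.

\begin{proposition}\label{third}
If $v_n<b^2$, then $z_{n+1}$ is finite and
\begin{equation}\label{z}
z_{n+1}^3\le\frac{r_n^3}{b^2-v_n}\,z_n^3
+\frac{3r_n^2}{b-v_n^{2/3}}\,z_{n+1}.
\end{equation}
\end{proposition}

\begin{proof}
The second derivative of $|x|^3$ is $6|x|$, so Taylor's formula gives
$$
|x+y|^3\le|x|^3+3x|x|\,y+3|x|\,y^2+|y|^3 .
$$
Let $S_k$ be the sum of the first $k$ terms $b^{-|w|}Q_n(w)Z_n(w)$, and
let $w$, of length $j$, be the $k$-th word. Take $x=S_{k-1}$ and
$x+y=S_k$. The variable $Z_n(w)$ is centered, has variance~1, and is
independent of $(S_{k-1},Q_n(w))$. So, for $k\le N$,
\begin{align*}
\esp|S_k|^3-\esp|S_{k-1}|^3
&\le 3b^{-2j}\esp\bigl(|S_{k-1}|\,Q_n(w)^2\bigr)+b^{-3j}v_n^{j-1}z_n^3\\
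&\le 3b^{-2j}v_n^{2(j-1)/3}\,\|S_N\|_3+b^{-3j}v_n^{j-1}z_n^3 .
\end{align*}
Here we used H\"older's inequality, and the bound
$\|S_{k-1}\|_3\le\|S_N\|_3$ valid for any martingale. There are $b^j$
words of length~$j$, so summation yields
$$
\|S_N\|_3^3\le\frac{3\,\|S_N\|_3}{b-v_n^{2/3}}+\frac{z_n^3}{b^2-v_n}.
$$
Each $\|S_N\|_3$ being finite, the martingale $(S_N)$ is bounded in
$L^3$. It therefore converges in $L^3$ to $Z_{n+1}/r_n$, and \eqref{z}
follows.
\end{proof}

\begin{proposition}
If $\mu\in\mathscr{D}_b$, then $v_n\to1$ and $(z_n)$ is bounded.
\end{proposition}

\begin{proof}
If $v_n<b^2$, then $v_{n+1}$ is finite by Proposition~\ref{third}, and
cubing \eqref{fixed} gives
$$
v_{n+1}=\frac{A_n}{b^2-v_n},\qquad\text{where}\quad
A_n=(b-1)(3u_nu_{n+1}+b-2).
$$
The sequence $A_n$ decreases strictly to $b^2-1$. Since
$u_1=(b-1)/(b-u_0)$, the radicand in $\theta=w_3(b,u_0)$ equals
$b^4-4A_0$, so $\theta(b^2-\theta)=A_0$. Now
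\begin{equation}\label{quad}
x(b^2-x)>b^2-1\iff 1<x<b^2-1,
\end{equation}
and hence $\theta<b^2-1$. We have $v_0\le\theta$, and $v_n\le\theta$
implies $v_{n+1}\le A_0/(b^2-\theta)=\theta$. Thus $1\le v_n\le\theta$
for all~$n$, and $v=\limsup v_n$ satisfies $v\le(b^2-1)/(b^2-v)$. By
\eqref{quad}, $v=1$.

So all the $z_n$ are finite, and the two coefficients in \eqref{z} tend
to $\sqrt{b-1}/(b+1)<1/2$ and to~$3$. For large $n$ we get
$z_{n+1}^3\le\frac12z_n^3+4z_{n+1}$, which forces
$z_{n+1}\le\max(z_n,\sqrt8)$.
\end{proof}

For assertion~(3), replace $Q_n(w)$ and $r_n$ in \eqref{Z} by their
limits. This gives a sum of independent variables,
$$
L_n=\sum_{w\in\alphabet^+}c_wZ_n(w),\qquad c_w=\sqrt{b-1}\;b^{-|w|}.
$$
Note that $\sum_wc_w^2=1$ and $0<c_w\le1/2$.

\begin{proposition}\label{linear}
For all $n\ge0$, $\|Z_{n+1}-L_n\|_2\le\sigma_n$.
\end{proposition}

\begin{proof}
The expectation of $Q_n(w)Z_n(w)Z_n(w')$ is $1$ if $w=w'$. Otherwise it
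is~$0$, because the factor $Z_n(\cdot)$ attached to the later word is
centered and independent of the other two. Hence
$$
\esp(Z_{n+1}L_n)=\frac{r_n}{\sqrt{b-1}}\ge\frac{r_n^2}{b-1}
=1-\frac{\sigma_n^2}{b-1}.
$$
As $\esp Z_{n+1}^2=\esp L_n^2=1$, we obtain
$\esp(Z_{n+1}-L_n)^2\le2\sigma_n^2/(b-1)\le\sigma_n^2$.
\end{proof}

\begin{proposition}\label{clt}
The law of $Z_n$ tends to $\mathcal{N}(0,1)$.
\end{proposition}

\begin{proof}
Let $f_n(t)=\esp e^{itZ_n}$ and
$$
D_n(R)=\sup_{0<|t|\le R}\frac{|f_n(t)-e^{-t^2/2}|}{t^2}.
$$
For fixed $n$ we have $f_n(t)=1-t^2/2+\mathrm{o}(t^2)$, so $D_n(R)$ is
finite and tends to $0$ with~$R$.

The function $g(x)=e^{ix}-ix$ satisfies $|g'(x)|\le|x|$, and so
$|g(x)-g(y)|\le\frac12|x-y|\,(|x|+|y|)$. Both $Z_{n+1}$ and $L_n$ are
centered with variance~1. The Cauchy--Schwarz inequality and
Proposition~\ref{linear} therefore give
$$
\Bigl|f_{n+1}(t)-\prod_wf_n(c_wt)\Bigr|
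=\bigl|\esp g(tZ_{n+1})-\esp g(tL_n)\bigr|\le\sigma_nt^2 .
$$
Next, $e^{-t^2/2}=\prod_we^{-(c_wt)^2/2}$, and all the factors in both
products have modulus at most~1. So, for $|t|\le R$,
$$
\Bigl|\prod_wf_n(c_wt)-e^{-t^2/2}\Bigr|
\le\sum_w\bigl|f_n(c_wt)-e^{-(c_wt)^2/2}\bigr|\le t^2D_n(R/2).
$$
Adding the two bounds, we find
\begin{equation}\label{step}
D_{n+1}(R)\le D_n(R/2)+\sigma_n .
\end{equation}
Consequently $D_{n+k}(R)\le D_n(2^{-k}R)+\sum_{m\ge n}\sigma_m$.
Letting $k\to\infty$ and then $n\to\infty$ shows that
$\lim_kD_k(R)=0$ for every~$R$. L\'evy's continuity theorem ends the
proof.
\end{proof}

\begin{remark}
The $L^p$ assumption of \cite{BPW} does not hold on all of
$\mathscr{P}_b$. By Jensen's inequality,
$\esp Y^p\ge\esp\phi_1(1)^p\ge b^{-p}\,\moment_p(\mu)$. So, if
$\mu\in\mathscr{P}_b$ has no finite moment of order larger than~2,
neither has any $\T^n\mu$.
\end{remark}

\section{Proof of Theorem~\ref{th2}}\label{func}

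One estimate, on a single generation of the series, is enough.

\begin{lemma}\label{level}
Let $(\eta(w))_{|w|=j}$, read from left to right, be martingale
differences with $\esp\eta(w)^2\le u^j$. Then
$$
\esp\Bigl\|\sum_{|w|=j}\eta(w)\,\ell_w\Bigr\|_\infty\le2\,(u/b)^{j/2}.
$$
\end{lemma}

\begin{proof}
The sum is affine on each $I_w$ with $|w|=j$, so its norm is
$\max_k|M_k|$, where $M_k$ is its value at $kb^{-j}$. The $M_k$ are the
partial sums of the $b^{-j}\eta(w)$. Doob's inequality gives
$\esp\max_kM_k^2\le4\esp M_{b^j}^2\le4b^{-j}u^j$.
\end{proof}

With $u=\moment_2(\mu)$, the lemma shows that \eqref{series} converges
uniformly, almost surely, as soon as $\moment_2(\mu)<b$. With $u=1$, it
shows the same for the additive cascade
\begin{equation}\label{X}
X=\sqrt{b-1}\,\sum_{j\ge1}\ \sum_{|w|=j}\xi(w)\,\ell_w ,
\end{equation}
where the $\xi(w)$ are independent with law $\mathcal{N}(0,1)$. So $X$
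is a continuous centered Gaussian process, and $X(0)=0$.

\begin{proposition}\label{conv}
The processes $X_n=(h_{n+1}-\Id)/\sigma_{n+1}$ converge in law to $X$
in $C[0,1]$.
\end{proposition}

\begin{proof}
By \eqref{series},
\begin{equation}\label{Xn}
X_n=r_n\sum_{j\ge1}\ \sum_{|w|=j}Q_n(w)Z_n(w)\,\ell_w .
\end{equation}
Let $X^J$ and $X_n^J$ be the sums \eqref{X} and \eqref{Xn} restricted
to $j\le J$. By Proposition~\ref{clt} and independence, the finite
vector $(Z_n(w))_{|w|\le J}$ converges in law to $(\xi(w))_{|w|\le J}$.
Also $r_n\to\sqrt{b-1}$, and $\esp(Q_n(w)-1)^2=u_n^{|w|-1}-1\to0$. By
Slutsky's lemma, the coefficients of $X_n^J$ converge jointly in law to
those of $X^J$. Hence $X_n^J\to X^J$ in law in $C[0,1]$.

Since $u_n\le b-1$ and $r_n\le\sqrt{b-1}$, Lemma~\ref{level} bounds
both $\esp\|X_n-X_n^J\|_\infty$ and $\esp\|X-X^J\|_\infty$ by
$$
\varepsilon_J=2\sqrt{b-1}\,\sum_{j>J}\Bigl(\frac{b-1}{b}\Bigr)^{j/2}.
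$$
So, for every bounded $1$-Lipschitz function $\Psi$ on $C[0,1]$,
$$
\limsup_{n\to\infty}\bigl|\esp\Psi(X_n)-\esp\Psi(X)\bigr|
\le2\varepsilon_J .
$$
Let $J\to\infty$. On a separable metric space, convergence of the
expectations of all bounded Lipschitz functions is equivalent to
convergence in law \cite[Theorem~11.3.3]{Du}, which proves the claim.
\end{proof}

As $\sigma_n\to0$, assertion~(1) of Theorem~\ref{th2} follows. To
obtain assertion~(2), it remains to identify the limit.

\begin{proposition}
The process \eqref{X} satisfies \eqref{cov}. Any continuous centered
Gaussian process which vanishes at~$0$ and satisfies \eqref{cov} has
the law of~$X$.
\end{proposition}

\begin{proof}
For $w,w'\in\alphabet^j$, the left-hand side of \eqref{cov} equals
$$
(b-1)\sum_{\tau\in\alphabet^+}
\Delta(\ell_\tau,I_w)\,\Delta(\ell_\tau,I_{w'}),
$$
and $\Delta(\ell_\tau,I_w)$ is the length of $I_\tau\cap I_w$. Among
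the words $\tau$ with $|\tau|\le j$, only the $|w\wedge w'|$ common
prefixes contribute to the sum, each by $b^{-2j}$. A longer word
contributes only if $w=w'$ and $w$ is a prefix of it. The total
contribution of these words is then
$\sum_{k\ge1}b^kb^{-2(j+k)}=b^{-2j}/(b-1)$. This gives \eqref{cov}.

For a centered Gaussian process vanishing at~$0$, Formula~\eqref{cov}
determines the joint law of the values at $b$-adic points. By
continuity, it determines the law of the process.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BP} J. Barral and J. Peyri\`ere, Mandelbrot cascades on random
weighted trees and nonlinear smoothing transforms, \emph{Asian J.
Math.} \textbf{22} (2018), 883--917; arXiv:1407.6275.

\bibitem{BPW} J. Barral, J. Peyri\`ere and Z.-Y. Wen, Dynamics of
Mandelbrot cascades, \emph{Probab. Theory Related Fields} \textbf{144}
(2009), 615--631. Statements are quoted from arXiv:0710.1985.

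\bibitem{Du} R. M. Dudley, \emph{Real Analysis and Probability},
Cambridge University Press, 2002.

\bibitem{GTW} E. Gabetta, G. Toscani and B. Wennberg, Metrics for
probability distributions and the trend to equilibrium for solutions of
the Boltzmann equation, \emph{J. Statist. Phys.} \textbf{81} (1995),
901--934.

\bibitem{KP} J.-P. Kahane and J. Peyri\`ere, Sur certaines martingales
de Benoit Mandelbrot, \emph{Adv. Math.} \textbf{22} (1976), 131--145.

\bibitem{Ka} G. Katriel, A quantitative discounted central limit
theorem using the Fourier metric, arXiv:1804.02855.

\bibitem{M} B. B. Mandelbrot, Intermittent turbulence in self-similar
cascades: divergence of high moments and dimension of the carrier,
\emph{J. Fluid Mech.} \textbf{62} (1974), 331--358.

\bibitem{WW} J. Wehr and J. M. Woo, Central limit theorems for
nonlinear hierarchical sequences of random variables, \emph{J. Statist.
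Phys.} \textbf{104} (2001), 777--797. Lemmas are numbered as in
arXiv:cond-mat/9910202.

\end{thebibliography}

\end{document}
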